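\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\setlist[enumerate]{label=(\arabic*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{smconj}{The Self-Minor Conjecture}
\newtheorem*{thconj}{Thomas's Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Kinf}{K_{\aleph_0}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\preceq}{\preccurlyeq}
\DeclareMathOperator{\rk}{rk}

\title[Self-minors of countable graphs]{Self-minors of countable graphs:
the conjectures of Seymour and Thomas are equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Seymour's \emph{Self-Minor Conjecture} says that every countably infinite graph
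is a proper minor of itself. Thomas conjectured that the countable graphs are
well-quasi-ordered by the minor relation.

We show that these two conjectures are equivalent to each other and to the
better-quasi-ordering of the countable graphs. We prove the Self-Minor
Conjecture for all countable graphs whose blocks are finite, and show that for
graphs whose blocks are rayless it is equivalent to the better-quasi-ordering of
the finite graphs. The two conjectures themselves remain open.
\end{abstract}

\maketitle

\section{Introduction}

A graph $G$ is a \emph{proper minor of itself} if a copy of $G$ can be obtained
from $G$ by deletions and contractions, at least one of which is actually
performed. Otherwise we call $G$ \emph{rigid}. Finite graphs are rigid, and
Seymour conjectured that no infinite graph is. Oporowski~\cite{O90} found a
counterexample of size continuum, and Krill~\cite{K24} found one of every
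uncountable cardinality. The countable case, which implies the Graph Minor
Theorem of Robertson and Seymour~\cite{RS04}, is open; see~\cite[Chapter~12]{D}.

\begin{smconj}
Every countably infinite graph is a proper minor of itself.
\end{smconj}

The question of extending the Graph Minor Theorem to infinite graphs has a
similar history. Thomas showed that uncountable graphs are not
well-quasi-ordered by the minor relation $\preceq$~\cite{T88}, but that for each
$k$ the graphs of tree-width at most $k$ are~\cite{T89}. He proposed the
following.

\begin{thconj}
The countable graphs are well-quasi-ordered by $\preceq$.
\end{thconj}

One link between the two is implicit in~\cite{O90,K24}, where rigid graphs are
assembled from infinite antichains. On the positive side, the Self-Minor
Conjecture was proved for trees by Pott~\cite{P09} and for rayless graphs by
Georgakopoulos~\cite{G25}. The latter also determined the strength of Thomas's
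Conjecture for rayless graphs.

\begin{theorem}[Georgakopoulos, {\cite[Theorem~1.1]{G25}}]\label{t:G}
The countable rayless graphs are well-quasi-ordered by $\preceq$ if and only if
the finite graphs are better-quasi-ordered by $\preceq$.
\end{theorem}

Whether the finite graphs are better-quasi-ordered is a well-known open problem.
So for rayless graphs one conjecture is a theorem, while the other is out of
reach. Our main result is that for countable graphs in general there is no such
gap.

\begin{theorem}\label{t:main}
The following statements are equivalent.
\begin{enumerate}
\item Every countably infinite graph is a proper minor of itself.
\item There is no infinite $\preceq$-antichain of countable graphs.
\item There is no infinite strictly $\preceq$-descending chain of countable graphs.
\item The countable graphs are well-quasi-ordered by $\preceq$.
\item The countable graphs are better-quasi-ordered by $\preceq$.
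\end{enumerate}
\end{theorem}

For rayless graphs, the analogues of (2)--(5) were shown to be equivalent
in~\cite{G25}. We stress that we do not decide the statements in
Theorem~\ref{t:main}. What we can do is to prove the Self-Minor Conjecture for a
further class of graphs, which may have continuum many ends and infinite
tree-width, and to show that two natural next cases already imply the
better-quasi-ordering of the finite graphs.

\begin{theorem}\label{t:finite}
Every countably infinite graph whose blocks are all finite is a proper minor of
itself.
\end{theorem}

\begin{theorem}\label{t:rayless}
The finite graphs are better-quasi-ordered by $\preceq$ if and only if every
countably infinite graph whose blocks are all rayless is a proper minor of
itself.
\end{theorem}

A locally finite graph whose ends all have degree $1$ has finite blocks, and so
is covered by Theorem~\ref{t:finite}. Ends of degree $2$ are a different matter.

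\begin{theorem}\label{t:locfin}
If the finite graphs are not better-quasi-ordered by $\preceq$, then there is an
infinite, connected, locally finite rigid graph whose ends all have degree at
most $2$.
\end{theorem}

Our starting point is an idea of Bowler, Elbracht, Erde, Gollin, Heuer, Pitz and
Teegen~\cite{U3}, from their work on Andreae's Ubiquity Conjecture. They use the
well-quasi-ordering of pointed graphs to show that the boughs of suitable
tree-decompositions are self-similar, and can therefore be `pushed out' towards
an end. Theorem~\ref{t:finite} and one direction of Theorem~\ref{t:rayless} are
instances of a single technical result of this kind, Theorem~\ref{t:push}.

In Section~\ref{s:sketch} we explain the main ideas and describe how the rest of
the paper is organised.

\section{Proof sketch}\label{s:sketch}

Suppose first that $G$ consists of finite blocks $B_1,B_2,\ldots$ arranged along
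a ray. Regard each $B_i$ as pointed at its two cutvertices. As in~\cite{U3}, the
Graph Minor Theorem shows that from some index on, every $B_i$ is a pointed minor
of infinitely many later blocks. We can thus move each of these blocks further
out, and reconnect consecutive ones by paths through the blocks we skipped. This
gives a proper self-minor.

If the blocks are arranged along an arbitrary tree, making \emph{every} bough
self-similar would seem to require better-quasi-ordering; see~\cite[Section~9]{U3}.
For a self-minor, however, one bough is enough. We choose a bough for which the
down-closure of the set of its pieces is minimal. Each of its pieces then recurs
in each of its infinite sub-boughs, and we can push out greedily. Such greedy
embeddings go back to Nash-Williams~\cite{N65}. This is carried out in
Section~\ref{s:push}, after the preliminaries in Section~\ref{s:prelim}.

For Theorem~\ref{t:main} there is no useful decomposition, and we apply
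well-quasi-ordering to pointed copies of $G$ itself. If $G$ is rigid, then two
such copies are comparable only when they are isomorphic. So in the absence of
infinite antichains, $G$ has only finitely many orbits of tuples of each length.
A graph this symmetric embeds properly into itself (Section~\ref{s:rigid}).

This needs a way to pass from pointed graphs to ordinary ones, which we provide
in Section~\ref{s:marks}. A graph without a $\Kinf$ minor admits arbitrarily
large finite antichains of $2$-connected graphs that are not minors of it, and
these can be attached as labels. The same device turns every bad sequence into an
antichain.

In Section~\ref{s:arrays} we turn bad arrays into bad sequences and prove
Theorems~\ref{t:main} and~\ref{t:rayless}. A locally finite version of that step
gives Theorem~\ref{t:locfin} in Section~\ref{s:locfin}. We close with some
questions in Section~\ref{s:outlook}.

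\section{Preliminaries}\label{s:prelim}

Graphs are simple and non-empty, and our notation follows~\cite{D}. We write $nG$
for the disjoint union of $n$ copies of $G$. The \emph{degree} of an end is the
maximum number of disjoint rays in it.

\subsection{Models and marked graphs}

\begin{definition}[Model, rigid graph]
A \emph{model} of $G$ in $H$ is a map $\varphi$ assigning to the vertices of $G$
disjoint, non-empty, connected \emph{branch sets} $\varphi(v)\subseteq V(H)$, such
that $H$ has a $\varphi(u)$--$\varphi(v)$ edge whenever $uv\in E(G)$. We write
$G\preceq H$ if there is such a model. A model of $G$ in $G$ is \emph{trivial} if
its branch sets are singletons and it defines an automorphism. Thus $G$ is rigid
if and only if all its models in itself are trivial.
\end{definition}

\begin{definition}[Marked and pointed graphs]
An \emph{$\ell$-marked graph} is a graph $G$ together with sets
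$V_1,\ldots,V_\ell\subseteq V(G)$. A model of $(G,V_1,\ldots,V_\ell)$ in
$(G',V'_1,\ldots,V'_\ell)$ is \emph{marked} if $\varphi(v)$ meets $V'_i$ whenever
$v\in V_i$. For marked graphs, $\preceq$ always refers to marked models. If each
$V_i$ is a singleton $\{x_i\}$, we speak of the \emph{pointed graph} $(G,\bar x)$.
\end{definition}

\subsection{Blocks and cones}

A \emph{block} is a maximal connected subgraph without a cutvertex of its own.
The \emph{cone} $c(G)$ is obtained from $G$ by adding a vertex adjacent to all
others, and $c^i(G)$ is the result of doing this $i$ times. Note that $c^2(G)$ is
$2$-connected, and that cones over rayless graphs are rayless.

\begin{lemma}[{\cite[Lemma~1]{O90}}]\label{l:cone}
We have $G\preceq H$ if and only if $c(G)\preceq c(H)$.
\end{lemma}

\begin{lemma}[{\cite[Lemma~3]{O90}}]\label{l:block}
Let $\varphi$ be a model of $G$ in $H$ and let $A$ be a block of $G$. Then $H$ has
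a block $B$ such that the sets $\varphi(v)\cap V(B)$ for $v\in V(A)$ form a model
of $A$ in $B$.
\end{lemma}

\subsection{Well- and better-quasi-orders}

A sequence $q_1,q_2,\ldots$ in a quasi-order $Q$ is \emph{bad} if
$q_n\not\leq q_m$ whenever $n<m$, and $Q$ is \emph{well-quasi-ordered} if it has no
bad sequence. In that case every infinite sequence has an infinite increasing
subsequence, and there is no infinite strictly descending chain of down-closed
subsets of $Q$.

An \emph{array} is a map $f$ from the infinite subsets of $\Nbb$ to $Q$ such that
every infinite set has a finite initial segment $s$ for which $f$ is constant on
all sets beginning with $s$. Such an $s$ is called \emph{decided}, and we write
$f(s)$ for the constant value. The array is \emph{bad} if
$f(Z)\not\leq f(Z\setminus\{\min Z\})$ for all $Z$. We call $Q$
\emph{better-quasi-ordered} if it has no bad array. This implies that $Q$ is
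well-quasi-ordered; see~\cite{Pe17}.

\begin{theorem}[Robertson and Seymour, {\cite[1.7]{RS10}}]\label{t:RS}
For each $\ell$, the finite $\ell$-marked graphs are well-quasi-ordered by
$\preceq$.
\end{theorem}

We also need the following familiar shifting argument.

\begin{lemma}\label{l:shift}
Let $X$ be a finite set of vertices of $G$, enumerated as $\bar x$. Suppose that
the pointed graphs $(G[V(C)\cup X],\bar x)$ are well-quasi-ordered as $C$ ranges
over some infinite set of components of $G-X$. Then $G$ is not rigid.
\end{lemma}

\begin{proof}
Choose distinct components $C_1,C_2,\ldots$ and models $\varphi_i$ of
$G[V(C_i)\cup X]$ in $G[V(C_{i+1})\cup X]$ with $x\in\varphi_i(x)$ for all
$x\in X$. Give $x\in X$ the branch set $\bigcup_i\varphi_i(x)$, give $v\in C_i$ the
branch set $\varphi_i(v)$, and fix all other vertices. This is a model of $G$ in
$G-C_1$.
\end{proof}

\section{Boughs and push-outs}\label{s:push}

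Throughout this section $G$ is a connected countable graph with a fixed vertex
$r$. Write $u\leq w$ if every $r$--$w$ path contains $u$. This is a tree order on
$V(G)$. Every block $B$ has a least vertex $\rho(B)$, its \emph{root}, and its
other vertices are immediate successors of $\rho(B)$. Every vertex other than $r$
is a non-root vertex of exactly one block.

\begin{definition}[Bough, piece]
The \emph{bough} $G_B$ of a block $B$ is the subgraph induced by $\rho(B)$ and all
$w$ such that $w\geq u$ for some $u\in B-\rho(B)$.

A vertex is \emph{live} if it is the first term of an infinite strictly ascending
chain. The \emph{exits} of a block are its live non-root vertices, and a block is
\emph{live} if it has an exit.

The \emph{piece} $P_B$ of a live block $B$ is the union of $B$ and all boughs $G_C$
such that $C$ is not live and $\rho(C)\in B-\rho(B)$. We regard it as a $2$-marked
graph, the marks being $\{\rho(B)\}$ and the set of exits of $B$.
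\end{definition}

For a live vertex $v$, let $G_v$ be the union of the boughs of the live blocks
with root $v$. It meets the rest of $G$ only in $v$. For a live block $B$ we have
\begin{equation}\label{e:split}
G_B=P_B\cup\bigcup\{G_x : x \text{ is an exit of } B\},
\end{equation}
where the graphs $G_x$ are pairwise disjoint and $G_x$ meets $P_B$ only in $x$.

\begin{theorem}[Pushing out a bough]\label{t:push}
If $r$ is live and the pieces of $G$ are well-quasi-ordered by $\preceq$, then $G$
is a proper minor of itself.
\end{theorem}

\begin{proof}
For a live vertex $w$, let $I(w)$ be the set of all pieces $P$ such that
$P\preceq P_B$ for some live block $B$ with $\rho(B)\geq w$. These sets are
down-closed, and they shrink as $w$ grows. Choose $v$ with $I(v)$ minimal, so that
$I(w)=I(v)$ for all live $w\geq v$. If there is a live $w\geq v$ above which the
live vertices form a chain, replace $v$ by $w$. Now one of the following holds.
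\begin{enumerate}[label=(\alph*)]
\item Every live vertex $u\geq v$ is the root of exactly one live block.
\item Above every live vertex $w\geq v$ there are two incomparable live vertices,
and hence infinitely many pairwise incomparable ones.
\end{enumerate}

\smallskip\noindent\emph{Claim. Let $u,w\geq v$ be live. We can assign to each live
block $B$ with root $u$ a live block $B'$ with $\rho(B')\geq w$ and
$P_B\preceq P_{B'}$, such that the boughs $G_{B'}$ are pairwise disjoint. Moreover,
there is a connected set $Z\subseteq V(G_w)$ which contains $w$ and meets each
$G_{B'}$ precisely in $\rho(B')$.}

\smallskip
In case (a) there is only one $B$, and $B'$ exists because $P_B\in I(v)=I(w)$. In
case (b), choose pairwise incomparable live vertices $a_B\geq w$, one for each of
the countably many $B$. As $P_B\in I(a_B)$, we can choose $B'$ with
$\rho(B')\geq a_B$. The roots $\rho(B')$ are then pairwise incomparable, so the
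boughs are disjoint.

Let $Z$ be the union of one $w$--$\rho(B')$ path for each $B$. A path can contain a
vertex strictly above a vertex $z$ only if one of its ends is strictly above $z$.
Hence no such path contains a vertex strictly above one of the chosen roots. This
proves the claim.

\smallskip
We now assign to each live $u\geq v$ a live vertex $w(u)\geq v$, recursively along
the tree order. Let $w(v)$ be an exit of some live block with root $v$, and let
$Q$ be a $v$--$w(v)$ path in that block. Given $w(u)$, apply the claim to $u$ and
$w(u)$, and call the resulting connected set $Z_u$. For each live block $B$ with
root $u$, fix a marked model $\varphi_B$ of $P_B$ in $P_{B'}$. For each exit $x$ of
$B$, let $w(x)$ be an exit of $B'$ which lies in $\varphi_B(x)$.

Every vertex $x$ of $G_v-v$ is a non-root vertex of exactly one piece $P_A$. If $x$
is not live, put $\varphi(x)=\varphi_A(x)$. If $x$ is live, put
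\[
\varphi(x)=\varphi_A(x)\cup Z_x\cup
\bigcup\{\varphi_B(x) : B \text{ is live and } \rho(B)=x\}.
\]
Define $\varphi(v)$ by the same formula, with $V(Q)$ in place of $\varphi_A(x)$.

These sets are connected, since $Z_x$ contains $w(x)$ and the roots
$\rho(B')\in\varphi_B(x)$. Every edge of $G_v$ lies in a piece, and so is
represented.

To see that the sets are disjoint, note that everything chosen at or after the
step for $u$ lies in $G_{w(u)}$. There, the boughs $G_{B'}$ are disjoint, and $Z_u$
meets them only in vertices of the sets $\varphi_B(u)$. Distinct exits $x$ of $B$
have distinct vertices $w(x)$. So by~\eqref{e:split} the graphs $G_{w(x)}$ are
pairwise disjoint, and each meets $P_{B'}$ only in $w(x)\in\varphi_B(x)$. Finally,
$Q$ meets $G_{w(v)}$ only in $w(v)$.

Thus $\varphi$ is a model of $G_v$ in $G_v$ with $v\in\varphi(v)$. It extends to a
model of $G$ in $G$ which fixes all other vertices. As $\varphi(v)$ contains both
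$v$ and $w(v)$, this model is not trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:finite}]
If all components of $G$ are finite, apply Theorem~\ref{t:RS} and
Lemma~\ref{l:shift} with $X=\emptyset$. Otherwise it suffices to treat an infinite
component, so assume that $G$ is connected and fix a vertex $r$. If some vertex
$v$ is the root of infinitely many finite boughs, apply the same two results with
$X=\{v\}$.

Suppose then that there is no such vertex. If a bough $G_B$ is infinite, then, as
$B$ is finite, some non-root vertex of $B$ has infinitely many vertices above it.
This vertex is the root of an infinite bough. Repeating the argument shows that
$B$ is live. For the same reason $r$ is live.

So the bough of a block that is not live is finite, and each vertex is the root of
only finitely many such boughs. Hence all pieces are finite, and
Theorems~\ref{t:RS} and~\ref{t:push} apply.
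\end{proof}

\section{Removing marks}\label{s:marks}

In this section we show that, in the absence of $\Kinf$ minors, marked graphs are
no more complicated than unmarked ones. For rayless graphs, other ways of removing
marks are given in~\cite{G25}. Note that rayless graphs have no $\Kinf$ minor.

\begin{lemma}\label{l:markers}
Let $G$ be a countable graph with $\Kinf\not\preceq G$, and let $n\in\Nbb$. Then
there are pairwise $\preceq$-incomparable, $2$-connected, countable graphs
$M_1,\ldots,M_n$, none of which is a minor of $G$. They are rayless if $G$ is.
\end{lemma}

\begin{proof}
We first show that $c(G)\not\preceq G$. Otherwise, any model $\psi_k$ of $G$ in $G$
can be composed with a model of $c(G)$ in $G$. This yields a model $\psi_{k+1}$ of
$G$ and a further branch set $D_{k+1}$ adjacent to all branch sets of
$\psi_{k+1}$. All of these are unions of branch sets of $\psi_k$. Starting with the
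identity, we obtain a model $D_1,D_2,\ldots$ of $\Kinf$ in $G$, a contradiction.

This has two consequences. By Lemma~\ref{l:cone}, we have
$c^j(G)\not\preceq c^i(G)$ whenever $i<j$. Moreover, every model of $c(G)$ in
$c^j(G)$ uses one of the $j$ added vertices, so $c^j(G)$ contains at most $j$
disjoint models of $c(G)$.

For $1\leq i\leq n$ let $N_i=(n+1)^{n-i}\,c^i(G)$, and suppose that $i<j\leq n$.
Then $N_j\not\preceq N_i$, because the connected graph $c^j(G)$ is not a minor of
any component of $N_i$. Also $N_i\not\preceq N_j$, because $N_i$ contains
$(n+1)^{n-i}$ disjoint copies of $c(G)$, whereas $N_j$ contains at most
$j(n+1)^{n-j}<(n+1)^{n-i}$ disjoint models of it. By Lemma~\ref{l:cone}, the graphs
$M_i=c^2(N_i)$ are as required.
\end{proof}

\begin{lemma}[Unmarking lemma]\label{l:unmark}
Let $\mathcal H$ be a countable set of countable $\ell$-marked graphs, none of which
has a $\Kinf$ minor. Then there are countable graphs $\widehat H$, for
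$H\in\mathcal H$, such that $\widehat H\preceq\widehat{H'}$ implies $H\preceq H'$ as
marked graphs. If all members of $\mathcal H$ are rayless, so are the
$\widehat H$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:markers} to the disjoint union of the members of $\mathcal H$,
with $n=\ell+2$. To \emph{attach} $M_i$ at a vertex $v$ is to identify $v$ with a
vertex of a new copy of $M_i$. We call this copy a \emph{marker} of type $i$, and
$v$ its \emph{base}. Obtain $\widehat H$ from $(H,V_1,\ldots,V_\ell)$ by attaching
$M_{\ell+1}$ and $M_{\ell+2}$ at every vertex of $H$, and $M_i$ at every vertex of
$V_i$ for $i\leq\ell$. Any ray in $\widehat H$ has a tail in $H$ or in a marker,
which proves the last assertion.

Let $\varphi$ be a model of $\widehat H$ in $\widehat{H'}$. The only blocks of
$\widehat{H'}$ with an $M_i$ minor are the markers of type $i$. So by
Lemma~\ref{l:block}, if $v\in V(H)$ is the base of a marker of type $i$, then
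$\varphi(v)$ meets a marker of type $i$.

In particular, $\varphi(v)$ meets at least two markers. Being connected, it must
then contain the base of every marker it meets. It follows that
$\psi(v):=\varphi(v)\cap V(H')$ is non-empty, and that it meets $V'_i$ if
$v\in V_i$.

The set $\psi(v)$ is connected, since paths between vertices of $H'$ stay in $H'$.
For distinct $u,v\in V(H)$, no marker meets both $\varphi(u)$ and $\varphi(v)$, as
both would contain its base. Hence every $\varphi(u)$--$\varphi(v)$ edge lies in
$H'$, and $\psi$ is a marked model of $H$ in $H'$.
\end{proof}

\begin{corollary}\label{c:antichain}
If there is a bad sequence of countable graphs, then there is an infinite antichain
of $2$-connected countable graphs. If the former are rayless, the latter can be
chosen rayless.
\end{corollary}

\begin{proof}
Let $G_1,G_2,\ldots$ be bad. Every countable graph is a minor of $\Kinf$, so
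$\Kinf\not\preceq G_n$ for $n\geq2$. For these $n$, obtain a $2$-marked graph $H_n$
by adding $n$ isolated vertices to $G_n$. The first mark is $V(G_n)$, and the second
is the set of new vertices.

Let $n<m$. A marked model of $H_n$ in $H_m$ would restrict to a model of $G_n$ in
$G_m$. A marked model of $H_m$ in $H_n$ would have $m$ disjoint branch sets meeting
a set of size $n$. So the $H_n$ form an antichain. By Lemmas~\ref{l:unmark}
and~\ref{l:cone}, so do the graphs $c^2(\widehat{H_n})$.
\end{proof}

\section{Rigid graphs and antichains}\label{s:rigid}

We next show that rigid graphs give rise to antichains, and conversely. We use the
Ryll-Nardzewski theorem in the following form~\cite[Theorem~7.3.1]{H93}. If the
automorphism group of a countably infinite graph $G$ has finitely many orbits on
$V(G)^\ell$ for each $\ell$, then every countable graph with the same first-order
theory as $G$ is isomorphic to $G$.

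\begin{lemma}\label{l:orbits}
If $G$ is countably infinite and rigid, then $\Kinf\not\preceq G$, and for some
$\ell$ there is an infinite antichain of pointed graphs $(G,\bar x)$ with
$\bar x\in V(G)^\ell$.
\end{lemma}

\begin{proof}
If $G$ had a $\Kinf$ minor, we could model $G$ in it without using its first branch
set, contradicting rigidity.

Since every model of $G$ in $G$ is trivial, $(G,\bar x)\preceq(G,\bar y)$ holds only
if some automorphism maps $\bar x$ to $\bar y$. So if the second assertion fails,
then there are only finitely many orbits on $V(G)^\ell$ for each $\ell$. By the
compactness and L\"owenheim--Skolem theorems, $G$ has a countable proper elementary
extension $G'$. By the Ryll-Nardzewski theorem, $G'$ is isomorphic to $G$. Hence $G$
is isomorphic to a proper induced subgraph of itself, a contradiction.
\end{proof}

The converse uses Krill's construction~\cite[Section~4]{K24}, which is related to
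Oporowski's~\cite{O90}. It is stated there for uncountable graphs, so we include
the short proof.

\begin{lemma}\label{l:glue}
Let $\mathcal A$ be an infinite antichain of $2$-connected countable graphs. Then
there is a countably infinite, connected, rigid graph whose blocks are copies of
members of $\mathcal A$, and in which every vertex lies in exactly two blocks.
\end{lemma}

\begin{proof}
Choose disjoint infinite sets $\mathcal A_0,\mathcal A_1,\ldots\subseteq\mathcal A$,
and start with a member of $\mathcal A_0$. In step $k\geq1$, attach a member of
$\mathcal A_k$ at each vertex that so far lies in only one block, using different
members for different vertices. Let $G$ be the union of the graphs obtained. Its
blocks are pairwise incomparable.

Let $\varphi$ be a model of $G$ in $G$, and let $v$ lie in the blocks $A$ and $B$.
By Lemma~\ref{l:block}, the set $\varphi(v)$ meets both $A$ and $B$. Being
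connected, it contains $v$. As this holds for all $v$, the model $\varphi$ is the
identity.
\end{proof}

We record a quick consequence of Lemma~\ref{l:orbits} and of Thomas's
theorem~\cite{T89}, in the form that for all $k$ and $\ell$ the graphs of tree-width
at most $k$ with $\ell$ points are well-quasi-ordered; see~\cite[Section~5]{U3}.

\begin{corollary}
Every infinite graph $G$ of finite tree-width is a proper minor of itself.
\end{corollary}

\begin{proof}
By Lemma~\ref{l:shift}, we may assume that $G-X$ has finitely many components for
every finite $X$. By Lemma~\ref{l:orbits}, it suffices to show that $G$ is
countable.

Take a tree-decomposition of $G$ into finite parts, with a rooted tree $T$, and let
$T_0$ consist of the root. Given a finite subtree $T_n$, let $X_n$ be the union of
its parts. Each component of $G-X_n$ is covered by the parts of a unique component
of $T-T_n$. Obtain $T_{n+1}$ by adding to $T_n$ the roots of these finitely many
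components of $T-T_n$. As long as a vertex $v$ is not in $X_n$, the tree $T_n$ grows
by one node towards the lowest part containing $v$. Hence $V(G)=\bigcup_n X_n$ is
countable.
\end{proof}

\section{From bad arrays to bad sequences}\label{s:arrays}

The passage from arrays to hereditarily countable sets is standard~\cite{Pe17}.
Coding such sets by graphs is the method used in~\cite{G25} for one direction of
Theorem~\ref{t:G}. We isolate the property of the coding that is needed, because we
shall use two different codings.

\begin{definition}[Term]
Fix a class of graphs, called \emph{atoms}. Every atom is a \emph{term} of rank $0$.
Recursively, every non-empty countable set $\sigma$ of terms is a term of rank
$\rk\sigma=\sup\{\rk\sigma'+1:\sigma'\in\sigma\}$. We put $\sigma^*=\{\sigma\}$ if
$\sigma$ is an atom, and $\sigma^*=\sigma$ otherwise.

A binary relation $\sqsubseteq$ on terms is \emph{reflecting} if
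\begin{enumerate}[label=(R\arabic*)]
\item for atoms $\sigma$ and $\tau$, the relation $\sigma\sqsubseteq\tau$ implies
$\sigma\preceq\tau$; and
\item whenever $\sigma\sqsubseteq\tau$ and $\sigma'\in\sigma^*$, there is a
$\tau'\in\tau^*$ with $\sigma'\sqsubseteq\tau'$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:terms}
Let $f$ be a bad array of atoms and let $\sqsubseteq$ be reflecting. Then there are
terms $\sigma_1,\sigma_2,\ldots$, all of whose atoms are values of $f$, such that
$\sigma_n\not\sqsubseteq\sigma_m$ whenever $n<m$.
\end{lemma}

\begin{proof}
For a finite non-empty set $s\subseteq\Nbb$, let $\sigma(s)=f(s)$ if $s$ is decided,
and let $\sigma(s)=\{\sigma(s\cup\{n\}):n>\max s\}$ otherwise. This recursion is
well-founded, since every infinite set has a decided initial segment. In both cases,
$\sigma(s)^*=\{\sigma(s\cup\{n\}):n>\max s\}$. Put $\sigma_n=\sigma(\{n\})$.

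Suppose that $\sigma_{n_0}\sqsubseteq\sigma_{n_1}$ with $n_0<n_1$. By (R2) we can
recursively find $n_1<n_2<n_3<\cdots$ such that
\[
\sigma(\{n_0,\ldots,n_k\})\sqsubseteq\sigma(\{n_1,\ldots,n_{k+1}\})
\quad\text{for all } k.
\]
For large $k$ both sets are decided. Then (R1) gives
$f(\{n_0,n_1,\ldots\})\preceq f(\{n_1,n_2,\ldots\})$, a contradiction.
\end{proof}

\begin{lemma}\label{l:bqo}
If there is a bad array of countable graphs, then there is a bad sequence of
countable graphs. If the former are rayless, the latter can be chosen rayless.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:cone}, we may assume that the values of the array are $2$-connected.
Take these values as atoms. For each term $\sigma$ we define a connected rooted graph
$T(\sigma)$. For an atom, this is the atom itself, with any root. For a set $\sigma$,
take $\aleph_0$ disjoint copies of $T(\sigma')$ for each $\sigma'\in\sigma$, and join
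their roots to a new root. By induction $T(\sigma)$ is countable, and it is rayless
if the atoms are.

By Lemma~\ref{l:terms}, it suffices to show that the relation
$T(\sigma)\preceq T(\tau)$ is reflecting. Property (R1) is clear. For (R2), let
$T(\sigma)\preceq T(\tau)$ and $\sigma'\in\sigma^*$. If $\tau$ is an atom, take
$\tau'=\tau$.

Now let $\tau$ be a set. If $\sigma$ is an atom, then by Lemma~\ref{l:block} it is a
minor of a $2$-connected block of $T(\tau)$, and this block lies in a copy of some
$T(\tau')$. If $\sigma$ is a set, then the model of one of the infinitely many
disjoint copies of $T(\sigma')$ avoids the root of $T(\tau)$. Being connected, it
lies in a copy of some $T(\tau')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Clearly (5) implies (4), and (4) implies (2) and (3). Lemma~\ref{l:bqo} shows that
(4) implies (5), and Corollary~\ref{c:antichain} shows that (2) implies (4).

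To see that (3) implies (4), let $G_1,G_2,\ldots$ be a bad sequence. By
Lemma~\ref{l:cone}, we may assume that its members are connected. Let $D_n$ be the
disjoint union of the $G_i$ with $i\geq n$. Then $D_{n+1}\preceq D_n$, while
$G_n\not\preceq D_{n+1}$. So the $D_n$ form a strictly descending chain.

If (2) fails, then Lemmas~\ref{l:cone} and~\ref{l:glue} provide a countably infinite
rigid graph, so (1) fails. Conversely, if (1) fails, then Lemma~\ref{l:orbits}
provides an infinite antichain of pointed graphs without $\Kinf$ minors. By
Lemma~\ref{l:unmark}, statement (2) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rayless}]
If the finite graphs are not better-quasi-ordered, then Lemma~\ref{l:bqo} and
Corollary~\ref{c:antichain} give an infinite antichain of $2$-connected countable
rayless graphs. Lemma~\ref{l:glue} turns it into a countably infinite rigid graph
whose blocks are rayless.

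Now suppose that the finite graphs are better-quasi-ordered. By Theorem~\ref{t:G}
and Lemma~\ref{l:unmark}, the countable rayless $\ell$-marked graphs are
well-quasi-ordered for each $\ell$. Let $G$ be countably infinite with rayless
blocks. As in the proof of Theorem~\ref{t:finite}, we may assume that $G$ is
connected, and we fix a vertex $r$. If $G$ is rayless, then it is not rigid by
Lemma~\ref{l:orbits}.

No ray of $G$ has a tail in a block. So every ray induces a ray in the
block-cutvertex tree, and therefore contains an infinite strictly ascending chain of
vertices, all of which are live. Hence $r$ is live if $G$ has a ray. Moreover, every
piece is rayless, since a chain of live vertices in a piece has at most two elements.
So the pieces are well-quasi-ordered, and Theorem~\ref{t:push} applies.
\end{proof}

\section{Locally finite graphs}\label{s:locfin}

To prove Theorem~\ref{t:locfin}, we replace the vertices of infinite degree in the
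graphs $T(\sigma)$ by ladders. In this section the atoms are the finite $3$-connected
graphs.

\begin{definition}[$\sigma$-graph, tail]
For an atom $\sigma$, a \emph{$\sigma$-graph} is a copy of $\sigma$ with one edge
chosen as its \emph{root edge}.

For a set $\sigma$, start with a \emph{ladder}, consisting of two disjoint rays
$u_0u_1\ldots$ and $v_0v_1\ldots$ and all the edges $u_jv_j$. Choose a sequence
$\sigma_0,\sigma_1,\ldots$ of members of $\sigma$ in which each member occurs
infinitely often. For each $i$, take a new $\sigma_i$-graph $L_i$ and identify its
root edge with $u_{2i}u_{2i+1}$. Any graph obtained in this way is a
\emph{$\sigma$-graph}, with root edge $u_0v_0$. Its \emph{tails} are obtained by
deleting, for some $k$, all $L_i$ with $i<k$ and all $u_j,v_j$ with $j<2k$.
\end{definition}

Tails of $\sigma$-graphs are again $\sigma$-graphs, and every finite set of vertices
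is avoided by some tail. The pairs $\{u_j,v_j\}$ are separators, so a connected set
containing infinitely many vertices of the ladder meets all but finitely many of
these pairs. Consequently,
\begin{equation}\label{e:two}
\parbox{0.8\textwidth}{among any family of disjoint connected sets, at most two
contain infinitely many vertices of the ladder.}
\end{equation}

By induction on the rank, every $\sigma$-graph is $2$-connected and locally finite,
and its ends have degree at most $2$. Indeed, the rays of an end either all meet the
ladder infinitely often, in which case~\eqref{e:two} applies, or they all have tails
in a common end of some $L_i$.

Write $\sigma\sqsubseteq\tau$ if some $\sigma$-graph is a minor of some $\tau$-graph.

\begin{lemma}\label{l:ladder}
The relation $\sqsubseteq$ is reflecting, and $\sigma\sqsubseteq\tau$ implies
$\rk\sigma\leq\rk\tau$.
\end{lemma}

\begin{proof}
Property (R1) is clear. Let $\sigma\sqsubseteq\tau$. If $\tau$ is an atom, then the
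$\sigma$-graph in question is finite, so $\sigma$ is an atom too and there is nothing
to prove.

So let $\tau$ be a set, and fix a model of a $\sigma$-graph in a $\tau$-graph $L$.
Let $L_0,L_1,\ldots$ be the graphs attached to the ladder of $L$. Given
$\sigma'\in\sigma^*$, we must find a $\sigma'$-graph which is a minor of some $L_i$.

Suppose that $\sigma'$ is an atom. Then it is a finite $3$-connected minor of $L$.
Since $L$ is obtained by pasting graphs along edges, $\sigma'$ is a minor of the
ladder or of some $L_i$. The former is impossible, as the ladder has no $K_4$ minor.

Suppose that $\sigma'$ is a set. The $\sigma$-graph contains infinitely many disjoint
$\sigma'$-graphs. By~\eqref{e:two}, the model of one of them contains only finitely
many vertices of the ladder of $L$. So the model of one of its tails avoids that
ladder, and, being connected, lies in some $L_i$. This proves (R2).

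The inequality of ranks follows by induction on $\rk\tau$, since if $\sigma$ is a
set, then so is $\tau$, and (R2) applies to their members.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:locfin}]
Let $f$ be a bad array of finite graphs. Replacing $f$ by $c^4\circ f$, we may assume
that its values are $3$-connected and have at least five vertices. Let
$\sigma_1,\sigma_2,\ldots$ be the terms provided by Lemmas~\ref{l:terms}
and~\ref{l:ladder}, and let $\alpha$ be a countable ordinal exceeding all their
ranks.

Define $\varepsilon_0=K_4$ and $\varepsilon_\beta=\{\varepsilon_\gamma:\gamma<\beta\}$
for countable ordinals $\beta>0$, so that $\rk\varepsilon_\beta=\beta$. Put
$\tau_n=\{\sigma_n,\varepsilon_{\alpha+n}\}$.

Let $n<m$. Then $\tau_m\not\sqsubseteq\tau_n$, since $\rk\tau_m>\rk\tau_n$. Suppose
that $\tau_n\sqsubseteq\tau_m$. As $\sigma_n\not\sqsubseteq\sigma_m$, property (R2)
gives $\sigma_n\sqsubseteq\varepsilon_{\alpha+m}$. Applying (R2) until both sides are
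atoms, we find that some value of $f$ is a minor of $K_4$, a contradiction.

Choosing one $\tau_n$-graph for each $n$, we thus obtain an infinite antichain. Let
$G$ be the rigid graph which Lemma~\ref{l:glue} builds from it. As every vertex lies
in two locally finite blocks, $G$ is locally finite. An end of $G$ whose rays have
tails in a block has the same degree as the corresponding end of that block, so at
most $2$. Every other end follows a ray in the block-cutvertex tree, and has
degree~$1$.
\end{proof}

\section{Outlook: how far is it from finite to countable graphs?}\label{s:outlook}

The Self-Minor Conjecture speaks of one graph at a time, and so it might look more
accessible than Thomas's Conjecture. By Theorem~\ref{t:main} it is not. In particular
it implies that the minor-closed classes of finite graphs are well-quasi-ordered by
inclusion, a problem which Robertson, Seymour and Thomas~\cite{RST91} regarded as
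hopelessly difficult. Theorem~\ref{t:locfin} shows that restricting to locally finite
graphs does not avoid this obstacle. It is natural to ask whether it is the only one.

\begin{question}
If the finite graphs are better-quasi-ordered, do the statements of
Theorem~\ref{t:main} hold?
\end{question}

Our proof of Theorem~\ref{t:main} uses cones to make graphs $2$-connected, and so it
does not stay within the class of locally finite graphs.

\begin{question}
Does the Self-Minor Conjecture for locally finite graphs imply that the locally finite
graphs are well-quasi-ordered?
\end{question}

\end{document}
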